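\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{propo}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\B{\mathbb{B}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\d{\mathrm{d}}
\def\La{\mathcal{L}^\alpha}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sq}{sq}

\title{\textbf{The exact well-posedness threshold for stable-driven SDEs with divergence-free distributional drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
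We study the formal SDE $\d X_t=b(t,X_t)\d t+\d Z_t$ on the torus $\T^d$, $d\ge2$. The noise is Brownian or any symmetric non-degenerate $\alpha$-stable process with $\alpha\in(1,2)$, and $b\in L^r([0,T],\B^\beta_{p,q})$ is divergence-free, with $p,r>1$. Leaving aside one Brownian endpoint, we prove that energy solutions are unique in law for all such drifts if and only if
\[
\beta\ \ge\ 1-\alpha+\frac{\alpha}{\min(p,r)} .
\]
This threshold does not depend on the dimension and is in general supercritical for scaling. Below it, we construct integrable drifts with two classical weak solutions which both preserve the Lebesgue measure. For $p\le r$ these drifts can be taken time-homogeneous if $d\ge3$ or $\alpha=2$, and they then have two different heat kernels. In particular, we give an explicit planar divergence-free field, belonging to $L^p$ for every $p<2$, for which the Dirichlet problem for $\Delta+b\cdot\nabla$ has a non-zero solution in $H^1_0$ with zero data. It shows that the uniqueness conditions of Zhikov and Surnachev have optimal exponents already in dimension two.
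\end{abstract}

\paragraph{Keywords} Singular drift diffusions, stable SDEs, supercritical drifts, energy solutions, non-uniqueness.
\paragraph{Classification (MSC 2020)} 60H10, 60H50, 60G52, 35K08, 35A02.

\section{Introduction and notations}\label{sec-intro}
The dimension $d\ge2$ and the index $\alpha\in(1,2]$ are fixed in all that follows.

\subsection{Scope of this paper}
Given $T>0$, we consider on $\T^d=\R^d/\Z^d$ the equation
\begin{equation}\label{sde}
\d X_t=b(t,X_t)\d t+\d Z_t,\qquad t\in[0,T],
\end{equation}
where $Z$ is a symmetric $\alpha$-stable process and $b\in L^r([0,T],\B^\beta_{p,q})$. The equation is formal when $b$ is not a function. The basic question is how irregular $b$ can be before the noise stops selecting a single law.

Let us recall what is known without any structure on the drift. For H\"older drifts, the role of the condition $\alpha+\beta>1$ goes back to \cite{TTW74}. Distributional drifts were treated, among others, in \cite{FIR17,ABM20,CdRM22}. The last of these works solves the martingale problem on $\R^d$ for
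\begin{equation}\label{GR}
\tfrac12\Big(1-\alpha+\frac dp+\frac\alpha r\Big)<\beta<0 .
\end{equation}
In the same range, and for stable-like noises, Fitoussi \cite{Fit23} proved that the solution has a heat kernel comparable to the density of the noise. Going beyond \eqref{GR} requires additional information on $b$, for instance a rough path enhancement \cite{DD16,KP22}. Strong solutions obey different thresholds \cite{Pri12,HCR26}, and we do not discuss them.

The structure we consider is incompressibility, $\dv b=0$. It allows one to cover the range $\beta>1-\alpha$ when $p=r=\infty$ \cite{HW23}, and for $\alpha=2$ to come within a logarithm of $\beta=-1$ \cite{CHZ26}. If the initial law has a density, one can even go below the value $1-\alpha+d/p+\alpha/r$ dictated by scaling. For Brownian noise, uniqueness holds for $b\in L^2([0,T],L^2)$ in every dimension \cite{Fig08,LBL08}. Hao and Zhang \cite{HZ25} constructed solutions for supercritical distributional drifts. Gr\"afner and Perkowski \cite{GP24} proved that energy solutions are unique for $b\in L^p([0,T],\B^{2/p-1}_{p,1})$, $p>2$. The elliptic version of the question is older. Zhikov \cite{Zhi04} showed that $H^1_0$ solutions of $\Delta u+b\cdot\nabla u=f$ are unique if $b\in L^2$, or if the stream matrix $\Psi$ of $b$ satisfies $\|\Psi\|_{L^p}=o(p)$ as $p\to\infty$. Surnachev \cite{Sur19} relaxed the last condition to $O(p)$.

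Less is known about the necessity of these conditions. Zhikov \cite{Zhi04} gave a counterexample in dimension three, with $|b(x)|\lesssim|x|^{-2}$. Convex integration gives non-uniqueness for the parabolic equation with drifts of low integrability \cite{MSa20}. Moerschell and Sorella \cite{MSo25} showed, for $\alpha=2$, that the space $L^2([0,T],L^2)$ is optimal among Lebesgue spaces; their drifts depend on time. We know of no earlier counterexample reaching the condition of \cite{GP24} in the Besov scale, of no sharp dimension-free condition for jump noises, and of no planar counterexample to the problem of Zhikov.

This paper provides all three. Theorem \ref{thm-main} identifies the threshold as
\begin{equation}\label{thr}
\beta_*:=1-\alpha+\frac{\alpha}{\min(p,r)} .
\end{equation}
Theorems \ref{thm-auto} and \ref{thm-plane} show that the threshold is already attained by time-homogeneous drifts. The sufficiency of $\beta\ge\beta_*$ combines energy solutions with the commutator method of \cite{CET94,DR00}. The main contribution is its necessity.

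The rest of this section describes the noise and the notion of solution. The results are stated in Section \ref{sec-result} and the technical lemmas in Section \ref{sec-lemmas}. Section \ref{sec-approx} proves well-posedness, Section \ref{sec-counter} contains the counterexamples, and the lemmas are proved in Section \ref{sec-proof}.

\subsection{Driving noise and related properties}
If $\alpha=2$, $Z$ is the Brownian motion with generator $\La=\Delta$. If $\alpha<2$, the generator $\La$ of $Z$ has symbol $-\int_{\mathbb S^{d-1}}|\lambda\cdot\xi|^\alpha\mu(\d\xi)$, where $\mu$ is a finite symmetric measure not carried by a hyperplane. This measure may be singular, so the cylindrical noise is allowed. We use the standard bound
\begin{equation}\label{max}
\P\Big(\sup_{s\le t}|Z_s|>\varrho\Big)\le Ct\varrho^{-\alpha}.
\end{equation}
We set $\Lambda=1-\La$ and $V=H^{\alpha/2}(\T^d)$, with norm $\|u\|_V^2=\langle\Lambda u,u\rangle$. The dual space is $V'=H^{-\alpha/2}(\T^d)$.

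\subsection{Notations and definitions}
\begin{itemize}
\item $a\lesssim a'$ means $a\le Ca'$, with $C$ independent of the scales and approximation indices involved, and $a\asymp a'$ means $a\lesssim a'\lesssim a$.
\item $m'$ is the conjugate exponent of $m$, and $D_hf=f(\cdot+h)-f$.
\item $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$.
\item $\cY=L^1([0,T]\times\T^d)+L^2([0,T],V')$. Smooth functions are dense in $\cY$, and its dual is $\cX=L^\infty([0,T]\times\T^d)\cap L^2([0,T],V)$.
\end{itemize}
The next definition is a variant of the one in \cite{GP24}.

\begin{definition}\label{def-energy}
Let $b\in\cY$. A c\`adl\`ag process $X$ on $\T^d$ is an \textbf{energy solution} of \eqref{sde} if the following two conditions hold.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $\E\sup_{t\le T}|\int_0^tg(s,X_s)\d s|\le C\|g\|_\cY$ for all smooth $g$. We denote by $I_t(g)$ the resulting extension of $\int_0^tg(s,X_s)\d s$ to $g\in\cY$.
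\item[(b)] For all $f\in C^\infty(\T^d)$, $f(X_t)-I_t(\La f+b\cdot\nabla f)$ is a martingale in the filtration of $X$.
\end{enumerate}
\end{definition}
By Proposition \ref{prop-tight} below, energy solutions exist for every divergence-free $b\in\cY$ and every bounded initial density. When $b$ is a function, a \textbf{classical weak solution} is an adapted pair $(X,Z)$ such that $Z$ is a L\'evy process with generator $\La$ for the underlying filtration, and $X_t=X_0+\int_0^tb(s,X_s)\d s+Z_t$ with an absolutely convergent integral.

\section{Main results}\label{sec-result}
\subsection{Main theorem}
\begin{theorem}\label{thm-main}
Let $p,r\in(1,\infty]$ and $q\in[1,\infty]$, and let $\beta_*$ be given by \eqref{thr}.
\begin{enumerate}
\item[(i)] Assume $\beta\ge\beta_*$ and $\beta>-1$. Let $b\in L^r([0,T],\B^\beta_{p,q})$ be divergence-free. Then $b\in\cY$, and for every bounded initial density, \eqref{sde} has an energy solution, which is unique in law. It is the limit in law of the solutions associated with any smooth divergence-free drifts $b^n\to b$ in $\cY$. It is a Markov process, and its heat kernel satisfies $\Gamma(s,t,x,y)\le C(t-s)^{-d/\alpha}$ a.e., with $C$ independent of $b$.
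\item[(ii)] Assume $\beta<\beta_*$. There is a divergence-free $b\in L^r([0,T],\B^\beta_{p,1})\cap L^1([0,T]\times\T^d)$ for which \eqref{sde} has two energy solutions with different laws. Both are classical weak solutions, and both are uniformly distributed at every time.
\end{enumerate}
\end{theorem}

\begin{remark}
The only case not covered is $\alpha=2$, $p=r=\infty$, $\beta=-1$. Condition \eqref{GR} implies $\beta>\beta_*$. Moreover, $\beta_*$ is strictly smaller than the scaling exponent $1-\alpha+d/p+\alpha/r$, unless $p=\infty$, or $r=\infty$ and $d=\alpha=2$. For $\alpha=2$, part (i) is due to \cite{GP24} when $q=1$ and $p=r>2$.
\end{remark}

\begin{remark}
Conditioning the two solutions in (ii) on $X_0$ shows that classical weak uniqueness fails for a set of starting points of positive Lebesgue measure.
\end{remark}

\subsection{Time-homogeneous drifts}
\begin{theorem}\label{thm-auto}
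Assume that $d\ge3$, or that $d=2$ and $\alpha=2$. Let $p\in[1,\infty]$ and $\beta<1-\alpha+\alpha/p$. There is a divergence-free $b\in\B^\beta_{p,1}\cap L^1(\T^d)$, smooth outside a compact null set, with the following property.
\begin{itemize}
\item[\textbf{(NU)}] Equation \eqref{sde} has two stationary Markov energy solutions with uniform marginals, which are also classical weak solutions. Their heat kernels are bounded by $Ct^{-d/\alpha}$ for $t\le1$, and differ for arbitrarily small $t$.
\end{itemize}
\end{theorem}

In the Brownian case a single planar drift works for all $p$ and $\beta$.

\begin{theorem}\label{thm-plane}
Let $d=\alpha=2$, $\Omega=(-\frac12,\frac12)^2$ and $\gamma\in(0,1)$. There is a function $\Psi$ with compact support in $\Omega$, smooth outside a compact set of Hausdorff dimension zero, such that $b=\nabla^\perp\Psi$ has the following properties.
\begin{enumerate}
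\item[(i)] $b\in L^p$ for all $p<2$, and $b\in\B^\beta_{p,1}$ for all $p\in[1,\infty]$ and $\beta<2/p-1$. Moreover, $\|\Psi\|_{L^p}\le Cp^{1+2\gamma}$ for all $p\in[1,\infty)$.
\item[(ii)] Property \textbf{(NU)} holds on $\T^2$.
\item[(iii)] There is a non-zero $u\in H^1_0(\Omega)$ with $\Delta u+\dv(bu)=0$ in the sense of distributions.
\end{enumerate}
\end{theorem}

Thus neither the exponent $2$ in $b\in L^2$, nor the exponent $1$ in $\|\Psi\|_{L^p}=O(p)$, can be improved. We do not know whether Theorem \ref{thm-auto} holds for $d=2$ and $\alpha<2$.

The proofs rest on the following ideas.
\begin{itemize}
\item For $\beta\ge\beta_*$, a solution of the Fokker--Planck equation in $\cX$ sends no energy to infinitely small scales. This gives uniqueness.
\item For $\beta<\beta_*$, the drift can drive most trajectories through arbitrarily small scales faster than the noise acts, while being active only on a small space-time set. Two approximations which differ only at their last scale then have different limits.
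\item The planar drift is a chain of thin, fast eddies placed in the gaps of a Cantor set. It can be approximated by separate eddies, or by one long eddy which carries heat from one end of the chain to the other.
\end{itemize}

\section{Technical results and Besov spaces}\label{sec-lemmas}
\subsection{Results in Besov spaces}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks on $\T^d$. The norm of $f$ in $\B^\beta_{p,q}$ is the $\ell^q$ norm of the sequence $2^{j\beta}\|\Delta_jf\|_{L^p}$. If $\ell\le1$ and $|\beta|<1$, then
\begin{equation}\label{interp}
f=\dv U,\quad \|U\|_{L^p}\le A\ell,\quad\|\nabla f\|_{L^p}\le A/\ell\qquad\Longrightarrow\qquad\|f\|_{\B^\beta_{p,1}}\lesssim A\ell^{-\beta}.
\end{equation}
Indeed, Bernstein's inequalities give $\|\Delta_jf\|_{L^p}\lesssim A\min(2^j\ell,(2^j\ell)^{-1})$.

Fix an even smooth probability density $\eta$ supported in the ball of radius $1/2$. Put $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and $K_\eps=\eta_\eps\star\eta_\eps$, for $\eps\le1/8$.

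\begin{lemma}[Energy flux]\label{lem-flux}
Let $m\in(1,\infty]$ with $(\alpha,m)\ne(2,\infty)$, and let $\beta=1-\alpha+\alpha/m$. Let $b\in\B^\beta_{m,\infty}$ be divergence-free and $u\in V\cap L^\infty$. Then $\Pi_\eps:=\langle b,u\,\nabla K_\eps\star u\rangle$ satisfies
\[
|\Pi_\eps|\lesssim\|b\|_{\B^\beta_{m,\infty}}\|u\|_{L^\infty}^{2/m}\|u\|_V^{2/m'},\qquad\lim_{\eps\to0}\Pi_\eps=0 .
\]
\end{lemma}
The pairing makes sense because, with this value of $\beta$,
\begin{equation}\label{embed}
\B^\beta_{m,\infty}\subset L^1\ \text{ if }m<2,\qquad \B^\beta_{m,\infty}\subset V'\ \text{ if }m\ge2 .
\end{equation}
Indeed, $\beta>0$ in the first case and $\beta>-\alpha/2$ in the second.

\subsection{A few useful lemmas}
The first lemma is classical; it goes back to \cite{Nas58} and to the forward-backward martingale method (see \cite{KLO12}).

\begin{lemma}[Estimates on the mollified SDE]\label{lem-smooth}
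Let $b$ be smooth and divergence-free, and let $X$ solve \eqref{sde} with a bounded initial density $\rho_0$. Then $X_t$ has a density bounded by $\|\rho_0\|_{L^\infty}$. The transition operators satisfy $\|P_{s,t}\|_{L^1\to L^\infty}\le C(t-s)^{-d/\alpha}$, and for smooth $g$,
\begin{equation}\label{ito}
\E\sup_{t\le T}\Big|\int_0^tg(s,X_s)\d s\Big|\le C\|\rho_0\|_{L^\infty}\|g\|_\cY .
\end{equation}
The constant $C$ depends only on $T$ and on the noise.
\end{lemma}

The second lemma turns a failure of the antisymmetry of $b\cdot\nabla$ into non-uniqueness in law.

\begin{lemma}[Non-uniqueness criterion]\label{lem-crit}
Let $b^n$ and $\tilde b^n$ be smooth time-homogeneous divergence-free fields, both converging to $b$ in $L^1\cap V'$. Assume that there are $\phi_n,\psi_n\in H^1(\T^d)$ such that
\[
\phi_n\to\phi,\quad\psi_n\to\psi\quad\text{in }V,\qquad\quad b^n\cdot\nabla\phi_n\to F,\quad\tilde b^n\cdot\nabla\psi_n\to G\quad\text{in }V',
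\]
and that $\langle F,\psi\rangle+\langle G,\phi\rangle\ne0$. Then $b$ has property \textbf{(NU)}.
\end{lemma}

\section{From the smooth approximation to the actual SDE}\label{sec-approx}
\subsection{Tightness and limit points}
Every divergence-free $b\in\cY$ is the limit in $\cY$ of smooth divergence-free fields, obtained by space-time mollification.

\begin{propo}\label{prop-tight}
Let $b^n\to b$ in $\cY$, with $b^n$ smooth and divergence-free. Let $X^n$ be the corresponding solutions, started from a fixed bounded density. Then their laws are tight in the Skorokhod space, and every limit point is an energy solution. If $b\in L^1([0,T]\times\T^d)$, every limit point is also a classical weak solution.
\end{propo}

\begin{proof}
Write $X^n=X_0+A^n+Z$, with $A^n_t=\int_0^tb^n(s,X^n_s)\d s$. For fixed $k$, the processes $\int_0^\cdot b^k(s,X^n_s)\d s$ are Lipschitz, uniformly in $n$. By \eqref{ito},
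\begin{equation}\label{replace}
\E\sup_{t\le T}\Big|A^n_t-\int_0^tb^k(s,X^n_s)\d s\Big|\lesssim\|b^n-b^k\|_\cY .
\end{equation}
Hence $(A^n)$ is tight in $C([0,T],\R^d)$. Along a subsequence, $(X_0,A^n,Z)$ converges in law to some $(X_0,A,Z)$, and $X^n$ converges to $X=X_0+A+Z$. The process $X$ has no fixed time of discontinuity. The independence of the increments of $Z$ from the past of $(X,Z)$, the bound on the densities and \eqref{ito} all pass to the limit.

In the martingale identities satisfied by $X^n$, we may replace $b^n\cdot\nabla f$ by $b^k\cdot\nabla f$, at the cost of an error $O(\|b^n-b^k\|_\cY)$. Letting $n\to\infty$ and then $k\to\infty$ gives Definition \ref{def-energy}(b). In the same way, \eqref{replace} gives $A=I(b)$. If $b$ is integrable, the bound on the densities shows that $I_t(b)$ is the Lebesgue integral $\int_0^tb(s,X_s)\d s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}(i)}
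Let $m=\min(p,r)$. If $(\alpha,m)=(2,\infty)$, we replace $m$ by a finite number so large that $\beta\ge-1+2/m$. In all cases $b\in L^m([0,T],\B^{1-\alpha+\alpha/m}_{m,\infty})$, and $b\in\cY$ by \eqref{embed}. Existence thus follows from Proposition \ref{prop-tight}.

\paragraph{Uniqueness for the Fokker--Planck equation.}
Let $s\in[0,T)$. Consider a weakly continuous $(\rho_t)_{t\in[s,T]}$, which belongs to $\cX$ on this interval and satisfies
\begin{equation}\label{FP}
\langle\rho_t,f\rangle=\langle\rho_s,f\rangle+\int_s^t\langle\rho_u,\La f+b(u)\cdot\nabla f\rangle\,\d u,\qquad f\in C^\infty(\T^d).
\end{equation}
We claim that $\rho_s=0$ implies $\rho=0$. The function $\rho^\eps=\eta_\eps\star\rho$ solves $\partial_t\rho^\eps=\La\rho^\eps-\dv(\eta_\eps\star(b\rho))$, whose right-hand side is smooth in space and integrable in time. Since $\La$ is non-positive,
\[
\tfrac12\|\rho_t^\eps\|_{L^2}^2\le\int_s^t\langle b(u),\rho_u\,\nabla K_\eps\star\rho_u\rangle\,\d u .
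\]
By Lemma \ref{lem-flux}, the integrand tends to zero for a.e.\ $u$. It is bounded by a multiple of $\|b(u)\|_{\B^{1-\alpha+\alpha/m}_{m,\infty}}\|\rho_u\|_V^{2/m'}$, which is integrable by H\"older's inequality. The claim follows by dominated convergence.

\paragraph{Uniqueness in law and heat kernel.}
Let $X$ be an energy solution, and let $Y$ be a bounded random variable, measurable with respect to $(X_u)_{u\le s}$. Let $\rho_t$ be the measure $f\mapsto\E[Yf(X_t)]$, for $t\ge s$. By Definition \ref{def-energy}(a), the functional $g\mapsto\E[Y(I_T(g)-I_s(g))]$ is continuous on $\cY$, so that $\rho\in\cX$. By density,
\[
\E[Y(I_t(g)-I_s(g))]=\int_s^t\langle\rho_u,g(u)\rangle\,\d u,\qquad g\in\cY .
\]
Definition \ref{def-energy}(b) now shows that $\rho$ is weakly continuous and solves \eqref{FP}. In particular $\rho_s$ is a bounded function, and it determines $\rho_t$. Taking $Y=\prod_if_i(X_{t_i})$, we see by induction that the initial law determines all finite-dimensional distributions. Together with Proposition \ref{prop-tight}, this also gives the convergence of the approximations.

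Applied on $[s,T]$, these results show that the solution operator $\rho_s\mapsto\rho_t$ of \eqref{FP} is the weak limit of those of the smooth drifts. By Lemma \ref{lem-smooth}, it has a kernel $0\le\Gamma(s,t,x,y)\le C(t-s)^{-d/\alpha}$. Finally, $\E[Yf(X_t)]=\E[Y\int\Gamma(s,t,X_s,y)f(y)\d y]$, which is the Markov property.\qed

\section{Non-uniqueness below the threshold}\label{sec-counter}
\subsection{Proof of Theorem \ref{thm-main}(ii)}
The use of a cascade of fast shears to destroy selection comes from \cite{Dep03,CCS23}, and spatially intermittent drifts were used for a similar purpose in \cite{MSo25}. Here the small cells are treated in successive groups, which allows us to trade integrability in time for integrability in space.

The case $\beta_*=-1$ is contained in Theorem \ref{thm-auto}, which is proved independently below. We may therefore assume $-1<\beta<\beta_*$. Choose $c>\alpha$ and $\nu\in[0,\alpha)$ such that
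\begin{equation}\label{choice}
\beta<1-c+\frac\nu p+\frac{c-\nu}{r}.
\end{equation}
This is possible with $c$ close to $\alpha$, taking $\nu=0$ if $r\le p$ and $\nu$ close to $\alpha$ if $p<r$. Set
\[
\ell_k=2^{-k^2},\qquad\tau_k=2^{-\lfloor ck^2\rfloor},\qquad B_k=2^{\lfloor\nu(2k-1)\rfloor}.
\]
Note that $\ell_{k+j}=\ell_k^{1+o(1)}$ as $k\to\infty$, for each fixed $j$.

\paragraph{The schedule.}
A \emph{$k$-cell} is a dyadic square of side $\ell_{k-1}$ in the variables $(x_1,x_2)$, multiplied by $\T^{d-2}$. Fix a large $k_0$, with $\tau_{k_0}\le T$. We attach a time interval $I_C$ of length $\tau_k$ to each $k$-cell $C$, $k\ge k_0$, as follows. All $k_0$-cells receive $[0,\tau_{k_0}]$. Given a $k$-cell $C$, we cut $I_C$ into \emph{slots} of length $\tau_{k+1}$; there are at least $B_k+2$ of them. We divide the $4^{2k-1}$ $(k+1)$-cells contained in $C$ into $B_k$ groups of equal size, and give slot number $j+1$ to the cells of the $j$-th group. The first and last slots of $I_C$ stay free.

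The $k$-cells thus use $\prod_{k_0\le j<k}B_j=\ell_k^{-\nu+o(1)}$ non-overlapping intervals. Those which share a given interval have total volume $\ell_k^{\nu+o(1)}$.

\paragraph{The drift.}
Let $\mathbf e_k$ be the first basis vector for even $k$, and the second one for odd $k$. Let $\sq(u)=\operatorname{sgn}\sin(\pi u/2)$, so that $\sq(u\pm2)=-\sq(u)$. For each $k$-cell $C$ there are smooth functions $\Psi_C,\tilde\Psi_C$ of $(x_1,x_2)$, supported in the interior of $C$, with the following properties. Their derivatives of order $j\le2$ are bounded by $\ell_k^{2-j+o(1)}$. At points $x\in C$ with $\dist(x,\partial C)\ge\ell_k$,
\[
\nabla^\perp\tilde\Psi_C(x)=2\ell_k\mathbf e_k,\qquad
\nabla^\perp\Psi_C(x)=\ell_k\sq\Big(\frac{x\cdot\mathbf e_{k+1}}{\ell_{k+1}}\Big)\mathbf e_k\quad\text{if }\dist(x\cdot\mathbf e_{k+1},\ell_{k+1}\Z)\ge\ell_{k+2}.
\]
To obtain $\Psi_C$, mollify the square wave at scale $\ell_{k+2}$, take a periodic primitive and multiply by a cutoff. For $\tilde\Psi_C$, cut off an affine function vanishing at the centre of $C$.

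Let $a_C^+,a_C^-\ge0$ be smooth functions of time with integral one, bounded by $2/\tau_{k+1}$, and supported inside the first and last slots of $I_C$ respectively. Summing over the $k$-cells, define
\[
b_k=\sum_C(a_C^+-a_C^-)\nabla^\perp\Psi_C,\qquad\tilde b_k=\sum_Ca_C^+\nabla^\perp\tilde\Psi_C,
\]
\[
b=\sum_{k\ge k_0}b_k,\qquad b^n=\sum_{k_0\le k<n}b_k,\qquad\tilde b^n=b^n+\tilde b_n .
\]
The space-time $L^1$ norms of $b_k$ and $\tilde b_k$ are at most $\ell_k^{1+o(1)}$. Hence $b^n$ and $\tilde b^n$ converge to $b$ in $L^1$. By \eqref{interp}, $\|b_k(t)\|_{\B^\beta_{p,1}}\le\ell_k^{1-c-\beta+\nu/p+o(1)}$. Moreover $b_k(t)=0$ outside a set of times of measure $\ell_k^{c-\nu+o(1)}$. By \eqref{choice}, the series defining $b$ converges in $L^r([0,T],\B^\beta_{p,1})$.

\paragraph{The trajectories.}
Let $X$ solve \eqref{sde} with drift $b^n$ or $\tilde b^n$ and uniform initial law. It is then uniformly distributed at all times. Call a point $x$ \emph{$k$-safe} if $\dist(x_i,\ell_j\Z)\ge10\ell_{j+1}$ for $i=1,2$ and $j=k-1,k,k+1$. For a $k$-cell $C$ with $I_C=[t_0,t_1]$, consider the event
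\[
\{X_{t_0}\in C\}\cap\Big(\{X_{t_0}\text{ is not $k$-safe}\}\cup\Big\{\sup_{t\in I_C}|Z_t-Z_{t_0}|>\ell_{k+2}\Big\}\Big).
\]
By \eqref{max}, its probability is $\lesssim|C|(4^{-k}+\tau_k\ell_{k+2}^{-\alpha})$. Since $c>\alpha$, the union of all these events has probability at most $1/4$ if $k_0$ is large enough, whatever $n$. We now work outside this union.

We claim the following, for $k_0\le k\le n$. If $C$ is a $k$-cell and $x:=X_{t_0}\in C$, then $A_t:=X_t-x-(Z_t-Z_{t_0})$ satisfies
\begin{equation}\label{claim}
\sup_{t\in I_C}|A_t|\le3\ell_k,\qquad|A_{t_1}-2\omega\ell_k\mathbf e_k|\le3\ell_{k+1},
\end{equation}
with $\omega=0$ for the drift $b^n$ and $\omega\in\{-1,1\}$ for the drift $\tilde b^n$.

As long as $|A_t|\le3\ell_k$, the point $X_t$ stays in $C$, at distance at least $\ell_k$ from $\partial C$. The cells strictly containing $C$ produce no drift during $I_C$. The claim is therefore clear for $k=n$. Assume it holds for $k+1$, and let $\varsigma=\sq(x\cdot\mathbf e_{k+1}/\ell_{k+1})$.
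\begin{itemize}
\item During the first slot, $X_t\cdot\mathbf e_{k+1}$ stays within $\ell_{k+2}$ of $x\cdot\mathbf e_{k+1}$. So $A$ moves from $0$ to $\varsigma\ell_k\mathbf e_k$.
\item The point $x+\varsigma\ell_k\mathbf e_k$ lies in a $(k+1)$-cell $C'\subset C$, at distance at least $10\ell_{k+1}$ from $\partial C'$. Between the first and last slots, the drift vanishes in $C'$ except during $I_{C'}$. By the induction hypothesis, $X$ stays in $C'$, and $A$ changes by a vector $A'$ with $|A'|\le3\ell_{k+1}$ and $|A'-2\omega'\ell_{k+1}\mathbf e_{k+1}|\le3\ell_{k+2}$.
\item During the last slot, $X_t\cdot\mathbf e_{k+1}$ stays within $4\ell_{k+2}$ of $x\cdot\mathbf e_{k+1}+2\omega'\ell_{k+1}$. The square wave there equals $\varsigma$ if $\omega'=0$, and $-\varsigma$ if $\omega'=\pm1$.
\end{itemize}
Consequently $A_{t_1}=A'$ for the drift $b^n$, and $A_{t_1}=A'+2\varsigma\ell_k\mathbf e_k$ for the drift $\tilde b^n$. This proves \eqref{claim}.

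Take $k=k_0$. With probability at least $3/4$, the distance between $X_0$ and $X_{\tau_{k_0}}$ is at most $4\ell_{k_0+1}$ for the drift $b^n$, and at least $\ell_{k_0}$ for the drift $\tilde b^n$. These two conditions are closed and incompatible. The limit points given by Proposition \ref{prop-tight} for the two sequences therefore have different laws.\qed

\subsection{Proof of Theorem \ref{thm-plane}}
Placing the singularities on a Cantor set and testing with a Cantor function is inspired by the examples of Lavrentiev gaps in \cite{BDS20}. We write $(x,y)$ for the coordinates and $L(\varrho)=\log(1/\varrho)$.

\paragraph{The Cantor set.}
Let $\ell_n=\exp(-a\,2^{n/(1+\gamma)})$, with $a$ so large that $\ell_0\le1/20$ and $\ell_{n+1}\le\ell_n/4$. Starting from $[0,\ell_0]$, keep two subintervals of length $\ell_{n+1}$ at the ends of each interval of generation $n$. Let $\cK$ be the limit set, and $\mathfrak m$ the probability measure giving mass $2^{-n}$ to each interval of generation $n$. If $\ell_{n+1}\le\varrho<\ell_n$, then $2^n\asymp L(\varrho)^{1+\gamma}$. Moreover $\cK$ is covered by $2^{n+1}$ intervals of length $\varrho$, and an interval of length $\varrho$ meets at most two intervals of generation $n$. Hence $\cK$ has dimension zero, and for small $\varrho$,
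\begin{equation}\label{cantor}
|\{\dist(\cdot,\cK)\le\varrho\}|\lesssim\varrho L(\varrho)^{1+\gamma},\qquad\sup_x\mathfrak m([x-\varrho,x+\varrho])\lesssim L(\varrho)^{-1-\gamma}.
\end{equation}
Let $\delta$ be a regularized distance to $\cK$ on $[-\frac12,\frac12]$ \cite[Chapter VI]{Ste70}. It is smooth outside $\cK$, with $\delta\asymp\dist(\cdot,\cK)$, $|\delta'|\lesssim1$ and $|\delta''|\lesssim1/\delta$. Multiplying it by a constant, we assume $\delta\le\min(\dist(\cdot,\cK),1/8)$. Summing \eqref{cantor} over dyadic scales gives
\begin{equation}\label{sum}
\int\frac{\d x}{\delta L(\delta)^{2+2\gamma}}<\infty,\qquad\int\delta^{-\theta}\d x<\infty\quad\text{for all }\theta<1 .
\end{equation}

\paragraph{The drift.}
Fix a non-zero $g\in C_c^\infty(-1,1)$. Take $\chi_1\in C_c^\infty(-\frac18,\frac18)$ equal to $1$ near $[0,\ell_0]$, and $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ on $[-\frac18,\frac18]$. Define
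\begin{equation}\label{stream}
h=L(\delta)^{1+2\gamma},\qquad w=\delta L(\delta)^{-2\gamma},\qquad\Psi(x,y)=\chi(x)h(x)\,g\Big(\frac y{w(x)}\Big),
\end{equation}
with $\Psi=0$ for $x\in\cK$. The function $\Psi$ is smooth outside $\cK\times\{0\}$. It vanishes outside the open set
\[
\mathcal O=\{(x,y):\ |x|<\tfrac14,\ x\notin\cK,\ |y|<w(x)\}.
\]
By \eqref{sum}, $\exp(L(\delta)/2)$ is integrable, so that $\|\Psi\|_{L^p}\lesssim\|L(\delta)^{1+2\gamma}\|_{L^p}\lesssim p^{1+2\gamma}$.

Using a smooth dyadic partition of unity in the variable $\delta$, write $\Psi=\sum_j\Psi_j$ with $\delta\asymp2^{-j}$ on the support of $\Psi_j$. This support has area $\lesssim j^{2}4^{-j}$, and $|\nabla^i\Psi_j|\lesssim j^C2^{ij}$ for $i\le2$. By \eqref{interp}, $\|\nabla^\perp\Psi_j\|_{\B^\beta_{1,1}}\lesssim j^C2^{j(\beta-1)}$ for $|\beta|<1$. Hence $b\in\B^\beta_{1,1}$ for all $\beta<1$, and the Besov embeddings give (i).

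\paragraph{First approximation: separate eddies.}
Let $\kappa$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Put $\Psi^n=\kappa(2^n\delta)\Psi$ and $b^n=\nabla^\perp\Psi^n$, which is smooth. Let $\mathsf c(x)=\mathfrak m((-\infty,x])$, and
\[
\Phi(x,y)=\frac12\int_{-1}^1\mathsf c(x+yz)\,\d z .
\]
The function $\Phi$ is continuous. For $y\ne0$ we have $|\nabla\Phi|\lesssim|y|^{-1}\mathfrak m([x-|y|,x+|y|])$, and the integral in $x$ of $\mathfrak m([x-|y|,x+|y|])$ is $2|y|$. By \eqref{cantor}, for small $y$,
\[
\int|\nabla\Phi(x,y)|^2\d x\lesssim|y|^{-1}L(|y|)^{-1-\gamma}.
\]
Thus $\Phi\in H^1(\Omega)$. Let $\phi$ be the product of $\Phi$ with a function of $C_c^\infty(\Omega)$ equal to $1$ near $\overline{\mathcal O}$. Since $w\le\dist(\cdot,\cK)$,
\begin{equation}\label{const}
\phi(x,y)=\mathsf c(x)\quad\text{and}\quad\nabla\phi=0\qquad\text{on }\mathcal O .
\end{equation}
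In particular $b^n\cdot\nabla\phi=0$. We take $\phi_n=\phi$ and $F=0$.

\paragraph{Second approximation: one long eddy.}
Let $\vartheta$ be smooth, positive, constant near $0$ and equal to the identity on $[1,\infty)$. The function $\delta_n=2^{-n}\vartheta(2^n\delta)$ is smooth. It equals $\delta$ where $\delta\ge2^{-n}$, and it satisfies $\delta_n\gtrsim\delta$ and $|\delta_n'|\lesssim1$. For large $n$, define $h_n,w_n,\tilde\Psi^n$ by \eqref{stream} with $\delta_n$ in place of $\delta$. With $z=y/w_n(x)$, set
\[
\tilde b^n=\nabla^\perp\tilde\Psi^n,\qquad\psi_n=\frac{\chi_1}{h_n}\,g'(z),\qquad v_n=\chi_1\frac{h_n'}{h_n}\,(gg')(z).
\]
The function $\tilde b^n\cdot\nabla\psi_n$ is the Jacobian determinant of $(\tilde\Psi^n,\psi_n)$. Computing it in the variables $(x,z)$, and using $\chi=1$ on the support of $\chi_1$, we find
\begin{equation}\label{jac}
\tilde b^n\cdot\nabla\psi_n=\frac1{w_n}\Big[\chi_1\frac{h_n'}{h_n}\big(gg''+g'^2\big)(z)-\chi_1'\,g'(z)^2\Big]=\partial_yv_n-\frac{\chi_1'}{w_n}\,g'(z)^2 .
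\end{equation}
The last term does not depend on $n$ for large $n$, because $\chi_1'$ vanishes near $\cK$.

These functions vanish for $|y|\ge w_n$, and
\[
|\nabla\psi_n|\lesssim\frac1{h_nw_n},\qquad|v_n|\lesssim\frac1{\delta_nL(\delta_n)},\qquad|\nabla\tilde\Psi^n|\lesssim\frac{h_n}{w_n}.
\]
Similarly $|\nabla\Psi^n|\lesssim h/w$ on $\mathcal O$. Integrating in $y$ and using $\delta_n\gtrsim\delta$, we get, for $1<p<2$,
\[
\int\big(|\nabla\psi_n|^2+v_n^2\big)\d y\lesssim\frac1{\delta L(\delta)^{2+2\gamma}},\qquad
\int\big(|\nabla\Psi^n|^p+|\nabla\tilde\Psi^n|^p\big)\d y\lesssim\delta^{1-p}L(\delta)^C .
\]
Both right-hand sides are integrable in $x$, by \eqref{sum}. On $\{\delta\ge2^{-k}\}$, none of the four sequences changes for $n\ge k$. They are therefore Cauchy sequences. More precisely, $\psi_n\to\psi$ in $H^1_0(\Omega)$, $v_n\to v$ in $L^2$, and $b^n,\tilde b^n\to b$ in $L^p$, hence also in $H^{-1}$. The function $v$ vanishes a.e.\ outside $\mathcal O$.

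\paragraph{Conclusion.}
By \eqref{jac}, $\tilde b^n\cdot\nabla\psi_n$ converges in $H^{-1}$ to $G=\partial_yv-\chi_1'w^{-1}g'(y/w)^2$. By \eqref{const}, $\int v\,\partial_y\phi=0$. Since $\mathsf c=0$ to the left of $\cK$ and $\mathsf c=1$ to its right,
\[
\langle F,\psi\rangle+\langle G,\phi\rangle=-\int\chi_1'\mathsf c\,\d x\int g'(z)^2\d z=\int g'(z)^2\d z>0 .
\]
Lemma \ref{lem-crit} gives (ii).

For (iii), note that $\phi$ and $\psi_n$ belong to $H^1_0(\Omega)$. By the Lax--Milgram theorem, the operators $(-\Delta-b^n\cdot\nabla)^{-1}$ and $(-\Delta-\tilde b^n\cdot\nabla)^{-1}$ are contractions from $H^{-1}(\Omega)$ to $H^1_0(\Omega)$. The computation \eqref{gap} below applies to them word for word, with $\Lambda=-\Delta$. It shows that they have weak limit points $R\ne\tilde R$. Choose $f$ with $Rf\ne\tilde Rf$. As the drifts converge in $L^{3/2}$ and $H^1_0(\Omega)\subset L^3$, both $Rf$ and $\tilde Rf$ solve $-\Delta u-\dv(bu)=f$. Their difference is the required function.\qed

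\subsection{Proof of Theorem \ref{thm-auto}}
If $\alpha=2$, we regard the fields and functions of the previous subsection as independent of $x_3,\dots,x_d$, and Lemma \ref{lem-crit} still applies. We now assume $\alpha<2$ and $d\ge3$, and we may take $\beta>-1$. In the spirit of \cite{Aiz78}, the drift will carry a fixed flux into a Cantor set and out of it again. It does so along two incoming and two outgoing trees, which can be connected in two ways.

Choose $c\in(\alpha,2)$ with $\beta<1-c+c/p$. Let $M=2^d$, and define $\lambda\in(0,\frac12)$ by $M\lambda^d=\lambda^c$.

\paragraph{Four disjoint trees.}
Let $Q=[-\frac14,\frac14]^d$. Let $S_1,\dots,S_M$ be the homotheties of ratio $\lambda$ which map $Q$ onto cubes concentric with its $M$ dyadic children. For a word $\omega=j_1\dots j_k$, write $S_\omega=S_{j_1}\circ\dots\circ S_{j_k}$. The open set $U=\mathring Q\setminus\bigcup_jS_jQ$ is connected.

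Pick four distinct points $a_1,\dots,a_4$ in the interior of a face of $Q$, with $a_1+a_2=a_3+a_4$. Join $a_i$ to each point $S_ja_i$ by a polygonal arc lying in $U$ except for its ends, and call $\Sigma_i$ the union of these $M$ arcs. For $(i,i')\in\{(1,3),(2,4),(1,4),(2,3)\}$, join $a_i$ to $a_{i'}$ by a polygonal arc $\Sigma_{ii'}$ lying in $\mathring Q$ except for its ends. Since $d\ge3$, we can arrange that the sets $\Sigma_i$ are pairwise disjoint and that $\Sigma_{13}\cap\Sigma_{24}=\Sigma_{14}\cap\Sigma_{23}=\emptyset$.

Fix $n\ge1$. The \emph{red pieces} are the sets $S_\omega(\Sigma_1\cup\Sigma_3)$ for $|\omega|<n$ and $S_\omega\Sigma_{13}$ for $|\omega|=n$. The \emph{blue pieces} are defined in the same way with the indices $2$ and $4$. There is $c_0>0$, independent of $n$, such that a red piece and a blue piece with words $\omega,\omega'$ are at distance at least
\begin{equation}\label{sep}
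c_0\lambda^{\min(|\omega|,|\omega'|)} .
\end{equation}
To see this, remove the common prefix of the two words by scaling. If both words are then non-empty, the pieces lie in different cubes $S_jQ$. If one word is empty and the other has length at least two, the pieces lie in $\overline U$ and in a cube $S_jS_{j'}Q$, which are disjoint. There remain finitely many configurations, and in each of them the two pieces are disjoint compact sets. The same holds for the other colouring, in which $1,4$ are red and $2,3$ are blue.

\paragraph{The drift.}
Fix $\varrho>0$, small with respect to $c_0$ and to the gaps between $\partial Q$ and the cubes $S_jQ$. Let $Q^+$ be the $2\varrho$-neighbourhood of $Q$. Put $f_i=\eta_\varrho(\cdot-a_i)$ and $\mathfrak n=f_1+f_2-f_3-f_4$. Recall that on a connected open set, every compactly supported smooth function with zero integral is the divergence of a compactly supported smooth field. We can thus find smooth fields $J_i$, $E_{ii'}$ and $E_0$, supported in the $\varrho$-neighbourhoods of $\Sigma_i$, $\Sigma_{ii'}$ and $\partial Q$ respectively, such that
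\[
\dv J_i=f_i-\frac1M\sum_j(S_j)_\#f_i,\qquad\dv E_{ii'}=f_i-f_{i'},\qquad\dv E_0=\mathfrak n .
\]
Here $(S_j)_\#f$ is the image of the measure $f\,\d x$. Let $J=J_1+J_2-J_3-J_4$, $E=E_{13}+E_{24}$ and $\tilde E=E_{14}+E_{23}$. For any field $W$, put
\[
W^{(k)}=M^{-k}\lambda^{-k(d-1)}\sum_{|\omega|=k}W\circ S_\omega^{-1},\qquad\text{so that}\qquad\dv W^{(k)}=M^{-k}\sum_{|\omega|=k}(S_\omega)_\#\dv W .
\]
The divergences telescope, and the smooth fields
\[
b^n=-E_0+\sum_{k<n}J^{(k)}+E^{(n)},\qquad\tilde b^n=-E_0+\sum_{k<n}J^{(k)}+\tilde E^{(n)}
\]
are divergence-free. We set $b=-E_0+\sum_{k\ge0}J^{(k)}$, which is smooth outside the Cantor set generated by the maps $S_j$.

Let $W\in\{J,E,\tilde E\}$. Since $\mathfrak n$ annihilates affine functions, $\int W=-\int x\dv W=0$. So $W$ is the divergence of a smooth matrix field supported in $Q^+$. The sets $S_\omega Q^+$, $|\omega|=k$, are disjoint, with total volume $\lesssim\lambda^{kc}$, and $M^{-k}\lambda^{-k(d-1)}=\lambda^{k(1-c)}$. Hence \eqref{interp} gives
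\[
\|W^{(k)}\|_{\B^\beta_{p,1}}\lesssim\lambda^{k(1-c+c/p-\beta)},\qquad\text{and also}\qquad\|W^{(k)}\|_{L^2}\lesssim\lambda^{k(1-c/2)} .
\]
Therefore $b\in\B^\beta_{p,1}$, and $b^n,\tilde b^n\to b$ in $L^2\subset L^1\cap V'$.

\paragraph{Conclusion.}
To a red piece $\Sigma$ with word $\omega$, attach the Lipschitz function with values in $[0,1]$ which equals $1$ where $\dist(\cdot,\Sigma)\le\varrho\lambda^{|\omega|}$, equals $0$ where $\dist(\cdot,\Sigma)\ge2\varrho\lambda^{|\omega|}$, and is affine in the distance in between. Let $\phi_n$ be the maximum of these functions. By \eqref{sep}, $\phi_n=1$ near the support of the fields attached to red pieces, and $\phi_n=0$ near the support of those attached to blue pieces. Near the support of $E_0$ we have $\phi_n=\phi_1$. Thus
\[
b^n\cdot\nabla\phi_n=-E_0\cdot\nabla\phi_1=:F .
\]
The difference $\phi_{n+1}-\phi_n$ is bounded by one, has Lipschitz constant $\lesssim\lambda^{-n}$, and is supported in a set of volume $\lesssim\lambda^{nc}$. By interpolation between $L^2$ and $H^1$,
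\[
\|\phi_{n+1}-\phi_n\|_V^2\lesssim\lambda^{n(c-\alpha)} .
\]
Since $c>\alpha$, $\phi_n$ converges in $V$ to some $\phi$. The other colouring gives in the same way $\psi_n\to\psi$ in $V$, with $\tilde b^n\cdot\nabla\psi_n=-E_0\cdot\nabla\psi_1=:G$. The product $\phi_1\psi_1$ equals $1$ on the support of $f_1$, and $0$ on the supports of $f_2,f_3,f_4$. Hence
\[
\langle F,\psi\rangle+\langle G,\phi\rangle=-\int E_0\cdot\nabla(\phi_1\psi_1)=\int\mathfrak n\,\phi_1\psi_1=1 ,
\]
and Lemma \ref{lem-crit} applies.\qed

\section{Proofs}\label{sec-proof}
\begin{proof}[Proof of Lemma \ref{lem-flux} (Energy flux)]
Let $\sigma=\alpha/(2m')\in(0,1)$, so that $\beta=1-2\sigma$. Define $[u]=\sup_{h\ne0}|h|^{-\sigma}\|D_hu\|_{L^{2m'}}$. Since $\|D_hu\|_{L^2}\lesssim|h|^{\alpha/2}\|u\|_V$, interpolation with $L^\infty$ gives
\begin{equation}\label{semi}
[u]\lesssim\|u\|_{L^\infty}^{1/m}\|u\|_V^{1/m'} .
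\end{equation}
For $u,v\in V\cap L^\infty$, let $\Pi_\eps(u,v)=\frac12\langle b,u\nabla K_\eps\star v+v\nabla K_\eps\star u\rangle$. Assume first that $b$ is smooth. As $\nabla K_\eps$ is odd,
\[
\Pi_\eps(u,v)=\frac14\iint(b(x)-b(y))\cdot\nabla K_\eps(x-y)\,\big(u(x)v(y)+v(x)u(y)\big)\,\d x\,\d y .
\]
The last factor equals $(uv)(x)+(uv)(y)-(u(x)-u(y))(v(x)-v(y))$. Its first two terms do not contribute, because $\dv b=0$. We obtain the identity of \cite{DR00},
\[
\Pi_\eps(u,v)=-\frac14\int\nabla K_\eps(h)\cdot\langle D_hb,f_h\rangle\,\d h,\qquad f_h=D_hu\,D_hv .
\]
H\"older's inequality gives $\|f_h\|_{L^{m'}}\le[u][v]|h|^{2\sigma}$ and $\|D_{h'}f_h\|_{L^{m'}}\le4[u][v]|h|^\sigma|h'|^\sigma$. Therefore
\[
\|\Delta_jf_h\|_{L^{m'}}\lesssim[u][v]\,|h|^\sigma\min(|h|,2^{-j})^\sigma,\qquad\|\Delta_jD_hb\|_{L^m}\lesssim\min(2^j|h|,1)\,2^{-j\beta}\|b\|_{\B^\beta_{m,\infty}} .
\]
We have $1-\beta=2\sigma>0$ and $\beta+\sigma=1-\sigma>0$. Summing the products of these two bounds over $j$ thus gives $|\langle D_hb,f_h\rangle|\lesssim|h|\,\|b\|_{\B^\beta_{m,\infty}}[u][v]$. Since $\int|h||\nabla K_\eps(h)|\d h\lesssim1$,
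\begin{equation}\label{bil}
|\Pi_\eps(u,v)|\lesssim\|b\|_{\B^\beta_{m,\infty}}[u][v].
\end{equation}
By \eqref{embed}, this extends to general $b$ by mollification. With \eqref{semi}, it proves the first assertion.

For the second one, let $v=\eta_\varrho\star u$. As $v$ is smooth, $\Pi_\eps(v,v)\to\frac12\langle b,\nabla(v^2)\rangle=0$ when $\eps\to0$. By \eqref{semi} and \eqref{bil},
\[
|\Pi_\eps(u,u)-\Pi_\eps(v,v)|=|\Pi_\eps(u-v,u+v)|\le C(b,u)\|u-v\|_V^{1/m'},
\]
uniformly in $\eps$. The right-hand side tends to zero with $\varrho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-smooth} (Estimates on the mollified SDE)]
The adjoint of $\La+b\cdot\nabla$ is $\La-b\cdot\nabla$. So the uniform law is invariant, and the law of $X$ is at most $\|\rho_0\|_{L^\infty}$ times that of the stationary solution. The drift disappears from the $L^2$ energy identity, for the forward and for the backward equation. Nash's argument, based on the inequality $\|u\|_{L^2}^{2+2\alpha/d}\lesssim\|u\|_V^2\|u\|_{L^1}^{2\alpha/d}$, then bounds $P_{s,t}$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$ by $C(t-s)^{-d/(2\alpha)}$. Composing the two bounds gives the one stated.

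To prove \eqref{ito}, we may assume that $X$ is stationary. The left-hand side is then at most $\|g\|_{L^1}$. The time-reversed process solves the martingale problem with drift $-b(T-t,\cdot)$. Let $\varphi=\Lambda^{-1}g$, and add Dynkin's formulas for $\varphi$ in the two directions of time. The terms containing $\partial_t\varphi$ or $b$ cancel, and so do the boundary terms. What remains is
\[
2\int_0^t\La\varphi(s,X_s)\,\d s=-N_t-(\hat N_T-\hat N_{T-t}).
\]
Here $N$ and $\hat N$ are martingales for the forward and backward filtrations, with $\E N_T^2=\E\hat N_T^2=-2\int_0^T\langle\La\varphi,\varphi\rangle\,\d s$. Since $g=\varphi-\La\varphi$, Doob's inequality bounds the left-hand side of \eqref{ito} by $C\|\varphi\|_{L^2([0,T],V)}=C\|g\|_{L^2([0,T],V')}$. Given any decomposition $g=g_1+g_2$, we apply the two bounds to mollifications of $g_1$ and $g_2$ and pass to the limit.
\end{proof}

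\begin{proof}[Proof of Lemma \ref{lem-crit} (Non-uniqueness criterion)]
As $\alpha>1$, the generator $\La+b^n\cdot\nabla$ has domain $H^\alpha$ in $L^2$, and its adjoint is $\La-b^n\cdot\nabla$. We have $\langle(\Lambda-b^n\cdot\nabla)u,u\rangle=\|u\|_V^2$. The resolvent $R_n=(\Lambda-b^n\cdot\nabla)^{-1}$ therefore extends to a contraction from $V'$ to $V$, and by density
\[
R_n(\Lambda u-b^n\cdot\nabla u)=u,\qquad R_n^*(\Lambda u+b^n\cdot\nabla u)=u,\qquad u\in H^1 .
\]
Define $\tilde R_n$ in the same way. Along a subsequence, $R_n\to R$ and $\tilde R_n\to\tilde R$ in the weak operator topology. The assumed strong convergences give $R(\Lambda\phi-F)=\phi$ and $\tilde R^*(\Lambda\psi+G)=\psi$. Consequently
\begin{equation}\label{gap}
\big\langle\Lambda\psi+G,(R-\tilde R)(\Lambda\phi-F)\big\rangle=\langle\Lambda\psi+G,\phi\rangle-\langle\Lambda\phi-F,\psi\rangle=\langle G,\phi\rangle+\langle F,\psi\rangle\ne0 .
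\end{equation}
Since $L^2$ is dense in $V'$, the operators $R$ and $\tilde R$ differ on $L^2$.

The embedding $V\subset L^2$ is compact, so $R_n\to R$ strongly on $L^2$. Since $b^n\to b$ in $V'$, we have $R(\Lambda f-b\cdot\nabla f)=f$ for smooth $f$. Hence $R(L^2)$ is dense in $L^2$. By the Trotter--Kato theorem \cite[Section III.4]{EN00}, the semigroups of the smooth equations converge strongly to a semigroup $(P_t)$ with resolvent $R$. The same holds for the second sequence, with a limit $(\tilde P_t)$. The two semigroups have different resolvents, so they differ at arbitrarily small times. By Lemma \ref{lem-smooth}, they have kernels bounded by $Ct^{-d/\alpha}$ for $t\le1$.

Finally, apply Proposition \ref{prop-tight} to the two sequences, with the uniform initial law. It yields two energy solutions, which are classical weak solutions. By the strong convergence of the semigroups, they are stationary Markov processes with semigroups $(P_t)$ and $(\tilde P_t)$.
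\end{proof}

\end{document}
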